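\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Xr}{\mathscr{X}}
\newcommand{\Sr}{\mathscr{S}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\im}{Im}

\begin{document}

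\title[]{Square matrices of moving hyperplanes for rational hypersurfaces with multiple base points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Implicitization, base points, toric variety, determinantal representation, arithmetically Cohen--Macaulay bundle}

\begin{abstract}
Let $H$ be the implicit equation of a hypersurface parametrized by a rational map $\phi$ from an $n$-dimensional toric variety, with finitely many base points. We prove that $H^{r\deg\phi}$ is the determinant of a square matrix of moving hyperplanes, where $r$ is bounded in terms of the toric variety and the local types of the base points. The bound does not involve the degree of $\phi$, the number of base points or their position. We allow all base points that become local complete intersections after monomial modifications. In every dimension this includes ordinary multiple points, infinitely near multiple points and monomial base points. For $n\geqslant3$, no bound independent of the degree exists for base loci of positive dimension. The main step constructs arithmetically Cohen--Macaulay bundles on iterated point blow-ups of toric varieties, for every embedding and in every characteristic.
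\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The method of moving surfaces of Sederberg and Chen \cite{SC95} aims to write the implicit equation of a parametrized surface as one determinant, with entries of low degree. Their experiments suggested that base points do not prevent this. A general proof must produce a matrix that is square, has no extraneous factor, and requires no general position of the base points.

\medskip
We study this problem in every dimension $n\geqslant2$, in the setting of Chen and Wang \cite{CW26}. Let $k$ be an algebraically closed field of any characteristic. Let $\Xr$ be a projective simplicial toric variety of dimension $n$ with Cox ring $R$, and put $S=k[x_0,\dots,x_{n+1}]$. Forms $f_0,\dots,f_{n+1}\in R$ of a common degree $\gamma$ generate an ideal $I$ and define
$$\phi=(f_0:\cdots:f_{n+1}):\Xr\dashrightarrow\PP^{n+1}.$$
We assume that $\phi$ is generically finite and that $V(I)$ is a finite set of smooth points of $\Xr$. Let $\Sr=V(H)$ be the closure of the image, and put $\delta=\deg\phi\cdot\deg H$.

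Suppose that a square matrix $\LL$ of linear forms in $S$ has a power of $H$ as its determinant. Then $\LL(f_0,\dots,f_{n+1})$ is singular, so it is annihilated by a nonzero row $b$ of forms in $R$. The entries of $b\,\LL$ are moving hyperplanes that follow $\phi$. We therefore call $\LL$ a \emph{square matrix of moving hyperplanes}. Some power of every form is a determinant of linear forms \cite{BH89}, but the exponent must in general grow with the degree. The question is whether a parametrization keeps it bounded.

\medskip
For surfaces, square matrices of moving planes and quadrics were obtained in \cite{CGZ00} without base points, and in \cite{AHW05,BC21,BCD03} for local complete intersection (l.c.i.) base points. These results have additional hypotheses on the syzygies. Approximation complexes work in every dimension but usually give rectangular matrices \cite{Bot11,BJ03}. Chen and Wang \cite{CW26} removed the l.c.i.\ hypothesis for surfaces by taking the coefficients of the syzygies in an ideal $J$. Their matrix is square under a further vanishing condition on syzygies, and for $n\geqslant3$ they assume that $J$ exists.

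Linear determinants also arise from Ulrich bundles \cite{ES03}. Such bundles are known on Veronese varieties \cite{Bea18,ES03}, on blow-ups at simple points \cite{Kim16,Sec19}, and on rational surfaces with a non-special polarization \cite{Cas17}. These constructions do not reach multiple points in arbitrary position, where the linear system may be highly special.

\medskip
We call a base point \emph{tame} if finitely many monomial modifications leave only finitely many base points above it, all l.c.i.\ (see Section \ref{sec:pre}). The following base points are tame:
\begin{itemize}
\item every l.c.i.\ base point;
\item every base point resolved by blowing up closed points, that is, every finitely supported ideal in the sense of \cite{Lip88};
\item every base point at which the integral closure of $I$ is monomial in some local coordinates.
\end{itemize}
The second class contains all ordinary multiple points, and all base points when $n=2$.

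Let $e\geqslant1$ be an upper bound for the Hilbert--Samuel multiplicities $e(I_\pf)$. In Section \ref{sec:pre} we attach an integer $r_0$ to the fan of $\Xr$ and the fans of the modifications. One can take $r_0=n!$ if $\Xr$ is a product of projective spaces and the base points belong to the first two classes. The symbol $C(n)$ denotes a constant depending only on $n$.

\begin{thm}\label{thm:main}
\leavevmode
\begin{itemize}
\item[i)] If all base points are tame, then there is a square matrix of moving hyperplanes with determinant $H^{r\deg\phi}$, where
$$1\leqslant r\leqslant C(n)\,r_0^2\,e^n.$$
For ordinary base points of order at most $m$, one can replace $e$ by $m$.
\item[ii)] For $n\geqslant3$ the finiteness of the base locus cannot be dropped. For every $\gamma\geqslant2$ there is a birational parametrization by $\PP^n$ of degree $\gamma$, with smooth base locus of codimension two, for which any such matrix has $r\geqslant\gamma^{(n-2)/2}/\sqrt{(n+1)!}$.
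\end{itemize}
\end{thm}

Thus, for fixed local types, the matrix has size linear in $\delta$. This holds even when the base points absorb almost all of the intersection number $\gamma^n$.

We replace the coefficient ideal of \cite{CW26} by a vector bundle. The existence of this bundle holds in any codimension.

\begin{thm}\label{thm:acm}
Let any number of forms define a generically finite map on $\Xr$ with finitely many base points, all tame. Let $X\to\Xr$ be the modification of Section \ref{sec:pre} that resolves the map. Let $L$ be the pull-back of $\Oc(1)$ to $X$ and put $\delta=L^n$. Then there is a vector bundle $\Gc$ on $X$ of rank $1\leqslant r\leqslant C(n)r_0^2e^n$ with
$$H^i(X,\Gc\otimes L^t)=0\quad(0<i<n,\ t\in\ZZ),\qquad h^0(X,\Gc\otimes L^t)=\frac{r\delta\,t^n}{n!}\quad(t\geqslant0).$$
In particular, every iterated blow-up of a smooth projective toric variety at closed points carries an arithmetically Cohen--Macaulay (ACM) bundle for every very ample line bundle.
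\end{thm}

In characteristic $p$, Frobenius direct images are a classical source of ACM bundles. The idea goes back to Hartshorne, Hochster and Peskine--Szpiro; see \cite{Jos17,Pin26} and the introduction of \cite{Ang26}. In characteristic zero, Anghel \cite{Ang26} showed that a smooth polarized variety may carry no ACM bundle at all.

The proof has three steps.
\begin{itemize}
\item[1)] We glue direct sums of toric line bundles by general matrices at the base points. Thomsen's decomposition \cite{Tho00} shows that in characteristic $p$ the Frobenius direct image has almost this form. This gives the required vanishing up to a small relative error. Frobenius is used for approximate vanishing in the same spirit in \cite{Ma23}.
\item[2)] A lemma on linear matrices removes the error, in a rank that depends only on local data. It is a blockwise form of the theory of noncommutative rank \cite{DM17,FR04,IQS17}. Bounds on blow-up size for low-rank coefficients are also studied in \cite{Iwa26}. We prove the form we need directly and claim no priority for it.
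\item[3)] The bundle gives a square matrix with entries of degree at most $n$. We make it linear with the Euler sequence and a version of the Koszul matrix factorization \cite{BEH87} for non-commuting entries.
\end{itemize}

We do not obtain $r=1$, and $C(n)$ in Theorem \ref{thm:main} is very large. The linear matrix may present a sheaf on a thickening of $\Sr$, so we do not claim an Ulrich sheaf on $\Sr$ itself. Isolated base points that are not tame, which require $n\geqslant3$, remain open.

\medskip
Section \ref{sec:pre} describes the base points and the toric divisors we use. Section \ref{sec:bundle} constructs the coefficient bundles, and Section \ref{sec:vanish} proves Theorem \ref{thm:acm}. Section \ref{sec:square} constructs the square matrices. Section \ref{sec:size} bounds their size and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:ex} gives examples.

\section{Preliminaries}\label{sec:pre}

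In Sections \ref{sec:pre}--\ref{sec:vanish} the number of forms is arbitrary. We fix a toric resolution $X_0\to\Xr$ that is an isomorphism over the smooth locus, and denote its fan by $\Sigma_0$. It does not change the base points.

\subsection{Tame base points}
Let $u_1,\dots,u_n$ be a system of parameters at a closed point $p$ of a smooth variety $Y$. On a small neighbourhood of $p$ they define a flat map to $\mathbb A^n$ whose zero fibre is supported at $p$. Let $\Sigma$ be a smooth fan that subdivides the positive orthant and contains all its proper faces. The base change of the toric morphism $X_\Sigma\to\mathbb A^n$ is an isomorphism away from $p$. Hence it extends to a proper birational morphism $Y'\to Y$. We use two cases.
\begin{itemize}
\item In a \emph{monomial modification}, the $u_i$ are local coordinates. Then $Y'$ is smooth.
\item In an \emph{l.c.i.\ modification}, $X_\Sigma$ is the blow-up of the origin. Then $Y'$ is the blow-up of $(u_1,\dots,u_n)$, and it is integral and Gorenstein.
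\end{itemize}

The base points are tame when $I$ becomes invertible on a tower
$$X=X_\ell\longrightarrow\cdots\longrightarrow X'=X_{\ell'}\longrightarrow\cdots\longrightarrow X_0$$
of the following kind. The steps $j\leqslant\ell'$ are monomial modifications. On $X'$ the linear system, with its fixed divisor removed, has finitely many base points, all l.c.i. The steps $j>\ell'$ blow up the base ideals at these points. A monomial ideal is resolved in one step, by a smooth refinement of the normal fan of its Newton polyhedron.

Write $\sigma_j:X_j\to X_{j-1}$ for the $j$-th step, $p_j$ for its centre, $(\Oc_j,\mf_j)$ for the local ring at $p_j$, and $\Sigma_j$ for its fan. Let $L_j$ be the line bundle of the linear system on $X_j$ with its fixed divisor removed. Then
$$L_j=\sigma_j^*L_{j-1}(-E_j),\qquad L=L_\ell,$$
where $E_j$ is an effective exceptional divisor pulled back from $X_{\Sigma_j}$. We omit steps whose centre is not a base point. Each $L_j$ has finite base locus and so is nef. In particular $-E_j$ is relatively nef on $X_{\Sigma_j}$.

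Let $m_j\geqslant1$ be the least integer with $\mf_j^{m_j}\subset\sigma_{j*}\Oc(-E_j)$. Let $h\geqslant1$ be the least integer that bounds, for every base point $\pf$, the sum of the $m_j$ over the steps above $\pf$. For ordinary points of order at most $m$ we have $h\leqslant m$. In general
\begin{equation}\label{eq:he}
h\leqslant e.
\end{equation}
Indeed, products of distinct $E_j$ vanish, so $e(I_\pf)$ is the sum of the numbers $-(-E_j)^n$ over the steps above $\pf$. Each such number is the multiplicity of the ideal $\sigma_{j*}\Oc(-E_j)$. It is at least the colength of this ideal, hence at least $m_j$.

\subsection{Toric divisors}
For $0\leqslant j\leqslant\ell$ and $\theta\in[0,1)^n$, put
$$D_\theta=\sum_{v}\lfloor\langle\theta,v\rangle\rfloor D_v,$$
where $v$ runs over the primitive ray generators of $\Sigma_j$. These divisors form a finite set $\Dc_j$. For $j\geqslant1$ they are effective and exceptional, and we pull them back to $X_j$. Let $w_j(D)$ be the volume of $\{\theta\mid D_\theta=D\}$. These volumes are rational, and $\sum_Dw_j(D)=1$. We let $r_0$ be a common denominator of all the $w_j(D)$.

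Let $\Theta_q=[0,1)^n\cap\frac1q\ZZ^n$. Multiplication by $q$ on the lattice induces a finite endomorphism $\Phi_q$ of $X_{\Sigma_j}$. Sorting monomials by their exponents modulo $q$ gives Thomsen's decomposition \cite{Tho00}:
\begin{equation}\label{eq:thomsen}
\Phi_{q*}\Oc=\bigoplus_{\theta\in\Theta_q}\Oc(D_\theta).
\end{equation}
If $q$ is a power of the characteristic, the same formula holds for the absolute Frobenius.

For $j\geqslant1$, $D\in\Dc_j$ and $t\geqslant0$, put $\af_{j,D}=\sigma_{j*}\Oc(D-tE_j)$. This is an ideal of $\Oc_j$ containing $\mf_j^{tm_j}$. It equals $\Oc_j$ when $t=0$.

\begin{lem}\label{lem:toric}
Let $t\geqslant0$. The following properties hold:
\begin{itemize}
\item[i)] For $i>0$ we have $H^i(X_0,\Oc(D)\otimes L_0^t)=0$ for $D\in\Dc_0$, and $R^i\sigma_{j*}\Oc(D-tE_j)=0$ for $D\in\Dc_j$.
\item[ii)] The sums $\sum_Dw_0(D)\,h^0(\Oc(D)\otimes L_0^t)$ and $\sum_Dw_j(D)\len(\Oc_j/\af_{j,D})$ are constant multiples of $t^n$.
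\item[iii)] There is a divisor $\Omega_j$ with $w_j(\Omega_j-D)=w_j(D)$ for all $D$. It represents $\omega_{X_0}$ for $j=0$ and $\omega_{X_j/X_{j-1}}$ for $j\geqslant1$.
\end{itemize}
\end{lem}
\begin{proof}
By flat base change we may work on the toric varieties. Lengths are then multiplied by the constant $\len\Oc_j/(u_1,\dots,u_n)$.

Every $D\in\Dc_j$ equals $D_\theta$ for a rational $\theta$. By \eqref{eq:thomsen}, the sheaves in i) are direct summands of the direct image of a nef line bundle under some $\Phi_q$. The higher cohomology of a nef line bundle vanishes when the fan has convex support \cite[Theorem 9.2.3]{CLS11}. This proves i).

The monomial sections of $\Oc(D_\theta)\otimes L_0^t$ correspond to the points of $\theta+\ZZ^n$ in the $t$-fold dilate of the polytope of $L_0$. The monomials outside $\af_{j,D_\theta}$ correspond to the points of $\theta+\ZZ^n$ in the $t$-fold dilate of the bounded set
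$$\{y\in\mathbb R_{\geqslant0}^n\mid\langle y,v\rangle<\operatorname{ord}_{D_v}E_j\text{ for some }v\}.$$
Integration over $\theta$ gives the volumes of these dilates. This proves ii).

Put $\mathbf 1=(1,\dots,1)$ and $\Omega_j=\sum_v(\langle\mathbf 1,v\rangle-1)D_v$. This is the divisor of the form $du_1\wedge\dots\wedge du_n$ in the torus coordinates. Outside a set of measure zero we have $D_{\mathbf 1-\theta}=\Omega_j-D_\theta$. This proves iii).
\end{proof}

\subsection{Eulerian polynomials}
The Eulerian polynomial $A_n(z)=\sum_{i=0}^{n-1}A(n,i)z^i$ is defined by
\begin{equation}\label{eq:euler}
\sum_{t\geqslant0}t^nz^t=\frac{zA_n(z)}{(1-z)^{n+1}}.
\end{equation}
We use three classical facts \cite{Pet15}. We have $A_n(1)=n!$. We have $A_n(z)=\prod_{s=1}^{n-1}(1+\rho_sz)$ with real $\rho_s>0$. Finally, the part of the unit cube where $\lfloor\theta_1+\dots+\theta_n\rfloor=i$ has volume $A(n,i)/n!$. The last fact shows that $r_0=n!$ works for products of projective spaces, point blow-ups and l.c.i.\ modifications.

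\section{Construction of coefficient bundles}\label{sec:bundle}

A system of \emph{weights} of rank $r$ consists of integers $a_j(D)\geqslant0$, for $0\leqslant j\leqslant\ell$ and $D\in\Dc_j$, with $\sum_Da_j(D)=r$ for each $j$. It is \emph{balanced} if $a_j(D)=rw_j(D)$. Put
$$\Nc_j=\bigoplus_{D\in\Dc_j}\Oc(D)^{\oplus a_j(D)}.$$
For $j\geqslant1$ this bundle is canonically trivial away from the exceptional locus of $\sigma_j$.

Let $j^-$ be the largest $i$ with $1\leqslant i<j$ such that $p_j$ lies above $p_i$, and put $j^-=0$ if there is none. Then $X_{j-1}\to X_{j^-}$ is an isomorphism near $p_j$. We fix generators at $p_j$ of $L_{j-1}$ and of each $\Oc(D)$ with $D\in\Dc_{j^-}$.

Given matrices $g_j\in GL_r(\Oc_j)$, we define vector bundles $\Gc_j$ on $X_j$ inductively, starting from $\Gc_0=\Nc_0$. Near $p_j$ the bundle $\Gc_{j-1}$ is identified with $\Nc_{j^-}$, hence with $\Oc_j^r$. We obtain $\Gc_j$ by gluing $\Gc_{j-1}$, taken away from $p_j$, to $\Nc_j$, taken near the exceptional locus, by means of $g_j$. The \emph{coefficient bundle} is $\Gc(g)=\Gc_\ell$.

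\medskip
Its cohomology is computed by one matrix. Fix $t$ with $1\leqslant t\leqslant n-1$. Put $N_j=(n-1)\sum_im_i$, where $i$ runs over $j$ and all steps above $p_j$. Then $N_j\leqslant(n-1)h$. Define
$$T_0=H^0(X_0,\Nc_0\otimes L_0^t),\qquad T_j=\bigoplus_{D\in\Dc_j}(\af_{j,D}/\mf_j^{N_j})^{\oplus a_j(D)},\qquad Q_j=(\Oc_j/\mf_j^{N_j})^{\oplus r}.$$
Thus $T_j\subset Q_j$ for $j\geqslant1$.

Taking germs at $p_j$ in the chosen generators gives a map $\tau_j:T_{j^-}\to Q_j$. It acts on each summand separately. To see that it is well defined when $i=j^-\geqslant1$, note that $\mf_i^{N_i}\subset\mf_i^{N_j}\af_{i,D}$ and that the germ map $\af_{i,D}\to\Oc_j$ is $\Oc_i$-linear. Define
\begin{equation}\label{eq:Psi}
\Psi_t(g):\bigoplus_{j=0}^\ell T_j\longrightarrow\bigoplus_{j=1}^\ell Q_j,\qquad(s_j)_j\longmapsto\bigl(g_j\tau_j(s_{j^-})-s_j\bigr)_j.
\end{equation}
This depends only on the $g_j$ modulo $\mf_j^{N_j}$. It also makes sense for singular matrices $g_j$.

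\begin{lem}\label{lem:coh}
Let $\Gc=\Gc(g)$. The following properties hold:
\begin{itemize}
\item[i)] $H^i(X,\Gc\otimes L^t)=0$ for $i\geqslant2$ and $t\geqslant0$.
\item[ii)] For $1\leqslant t\leqslant n-1$, the kernel and cokernel of $\Psi_t(g)$ have dimensions $h^0(\Gc\otimes L^t)$ and $h^1(\Gc\otimes L^t)$.
\item[iii)] If the weights are balanced, then $\chi(\Gc\otimes L^t)=r\delta t^n/n!$, and $H^i(X,\Gc)=0$ for all $i$.
\item[iv)] If the weights are balanced, then $\Gc(g)^\vee\otimes\omega_X\cong\Gc(g^*)$. Here $g_j^*=B_j({}^tg_j)^{-1}B_j'$, and the invertible matrices $B_j,B'_j$ do not depend on $g$.
\end{itemize}
\end{lem}
\begin{proof}
By Lemma \ref{lem:toric} i), the sheaf $\Gc_j\otimes L_j^t$ has no higher direct images under $\sigma_j$. Its direct image is the subsheaf of $\Gc_{j-1}\otimes L_{j-1}^t$ consisting of the sections $s$ whose germ at $p_j$ satisfies
\begin{equation}\label{eq:cond}
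g_js\in\bigoplus_D\af_{j,D}^{\oplus a_j(D)}.
\end{equation}
This subsheaf has finite colength. Induction on $j$ gives i), and also
\begin{equation}\label{eq:chi}
\chi(\Gc\otimes L^t)=h^0(\Nc_0\otimes L_0^t)-\sum_{j\geqslant1}\sum_Da_j(D)\len(\Oc_j/\af_{j,D}).
\end{equation}

In the kernel of $\Psi_t(g)$, each $s_j$ is determined by $s_{j^-}$. The requirement $s_j\in T_j$ is exactly \eqref{eq:cond}. Hence the kernel is $H^0(\Gc\otimes L^t)$. The dimension of the source minus that of the target is \eqref{eq:chi}. Together with i), this proves ii).

For balanced weights, \eqref{eq:chi} is a constant multiple of $t^n$ by Lemma \ref{lem:toric} ii). The constant is $r\delta/n!$ by asymptotic Riemann--Roch. For $t=0$ the conditions \eqref{eq:cond} are empty, so $\Gc$ and $\Nc_0$ have the same cohomology. It vanishes by Lemma \ref{lem:toric} i), ii). This proves iii).

By Lemma \ref{lem:toric} iii) we can fix isomorphisms $\Nc_j^\vee(\Omega_j)\cong\Nc_j$. Fix also a generator of $\omega_{X_{j-1}}$ at each $p_j$. Dualizing the gluing replaces $g_j$ by its inverse transpose, up to these fixed changes of basis. This proves iv).
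\end{proof}

\section{Local bounds and vanishing of cohomology}\label{sec:vanish}

It remains to make the maps $\Psi_t(g)$ surjective. We first show that it suffices to do so asymptotically in the rank. We then obtain the asymptotic statement from Frobenius.

\subsection{Linear matrices with small blocks}
Let $V$ and $Q=\bigoplus_jQ_j$ be finite-dimensional vector spaces with $\dim Q_j\leqslant\mu$ for all $j$. Let $A_\lambda:V\to Q$ be finitely many linear maps, each with image in a single $Q_j$. For a tuple $Y=(Y_\lambda)$ of $d\times d$ matrices, put $A(Y)=\sum_\lambda A_\lambda\otimes Y_\lambda$. Define
$$\nu(d)=\frac1d\min_Y\dim\ker A(Y),\qquad \nu=\max_{V'\subset V}\Bigl(\dim V'-\dim\sum_\lambda A_\lambda V'\Bigr).$$

\begin{lem}\label{lem:block}
We have $\nu(d)\geqslant\nu$ for every $d$, with equality if $d>\mu$.
\end{lem}
\begin{proof}
The inequality follows by restricting $A(Y)$ to $V'\otimes k^d$.

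Let $d>\mu$. Choose a field $Z\supset k$ and a central division algebra $\DD$ of dimension $d^2$ over $Z$. For example, take the skew field of rational functions in one variable over $k(y_1,\dots,y_d)$, twisted by the cyclic permutation. For a tuple $Y$ in $\DD$, left multiplication defines a map $A(Y):V\otimes\DD\to Q\otimes\DD$ of right $\DD$-spaces. Let $c$ be the $\DD$-dimension of its kernel. Splitting $\DD$ over an extension of $Z$ shows that $\nu(d)\leqslant c$. So it suffices to find $Y$ with $c\leqslant\nu$.

Since $Z$ is infinite, we can choose $Y$ so that each of the $Z$-linear maps
$$(V\otimes\DD)\oplus(Q_j\otimes Z)\longrightarrow Q\otimes\DD,\qquad(v,w)\longmapsto A(Y)v-w,$$
has the largest possible rank. Put
$$P_j=(Q_j\otimes Z)\cap\im A(Y),\qquad P=\bigoplus_jP_j,\qquad V'=\bigcap_\lambda A_\lambda^{-1}(P)\subset V\otimes Z.$$
We claim that $A(Y)v\in P_j$ implies $v\in V'\otimes_Z\DD$.

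At a point of maximal rank in an affine space of linear maps, every direction of the space sends the kernel into the image. Hence, for every $\lambda$ and every $y\in\DD$,
$$(A_\lambda\otimes y)v\in\im A(Y)+Q_j\otimes Z.$$
Fix $\lambda$, and let $Q_i$ contain the image of $A_\lambda$. Write $(A_\lambda\otimes1)v=\sum_{s=1}^{\mu'}w_sv_s$, where $\mu'\leqslant\mu$, $w_s\in Q_i\otimes Z$, and the $v_s\in\DD$ are linearly independent over $Z$. Let $\bar w_s$ be the class of $w_s$ in the cokernel of $A(Y)$. We have shown that the $Z$-linear map
$$\eta(y)=\sum_s\bar w_s\,y\,v_s$$
has rank at most $\mu$.

The vectors $(bv_1,\dots,bv_{\mu'})$, for $b\in\DD$, span $\DD^{\mu'}$ as a right $\DD$-space. Otherwise $\sum_sc_sbv_s=0$ for all $b$, with some $c_s\neq0$. This contradicts the isomorphism $\DD\otimes_Z\DD^{op}\cong\operatorname{End}_Z\DD$. So for each $s_0$ there are $b_1,\dots,b_{\mu'}$ and $c_1,\dots,c_{\mu'}$ in $\DD$ such that $\sum_lb_lv_sc_l$ is $1$ for $s=s_0$ and $0$ otherwise. Then
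$$\bar w_{s_0}y=\sum_l\eta(yb_l)c_l\qquad\text{for all }y\in\DD.$$
Thus $\bar w_{s_0}\DD$ has dimension at most $\mu^2<d^2$ over $Z$, which forces $\bar w_{s_0}=0$. Hence every $w_s$ lies in $P_i$, and the claim follows.

The space $P\otimes_Z\DD$ lies in the image of $A(Y)$. Its preimage has dimension $c+\dim_ZP$ over $\DD$, and is spanned by vectors $v$ as in the claim. Therefore $\dim_ZV'-\dim_ZP\geqslant c$. The conditions $A_\lambda V'\subset P$ define a closed subscheme of a product of Grassmannians over $k$. It has a $Z$-point, hence a $k$-point. This gives $c\leqslant\nu$.
\end{proof}

\subsection{The Frobenius estimate}
The next lemma is needed only for the l.c.i.\ modifications. We write $|\theta|=\sum_i\theta_i$, and a non-positive power of an ideal is the unit ideal.

\begin{lem}\label{lem:harris}
Let $\Oc$ be a regular local ring of dimension $n$ and characteristic $p$, and let $q$ be a power of $p$. Let $K=(u_1,\dots,u_n)$ be a parameter ideal, $\bb$ an ideal, and $t\geqslant1$. Then
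$$\len\frac{\bb^{[q]}+K^{qt}}{K^{qt}}\ \leqslant\ \sum_{\theta\in\Theta_q}\len\frac{\bb+K^{t-\lfloor|\theta|\rfloor}}{K^{t-\lfloor|\theta|\rfloor}}.$$
\end{lem}
\begin{proof}
We prove the equivalent inequality
\begin{equation}\label{eq:harris}
\sum_{\theta\in\Theta_q}\len\Oc/(\bb+K^{t-\lfloor|\theta|\rfloor})\leqslant\len\Oc/(\bb^{[q]}+K^{qt}).
\end{equation}
The two are equivalent because, for $\bb=0$, both sides of \eqref{eq:harris} equal $\len(\Oc/K)$ times the number of $\alpha\in\mathbb N^n$ with $|\alpha|<qt$.

Put $B=\Oc/\bb^{[q]}$. Order $\mathbb N^n$ by degree and then lexicographically, and define
$$\omega(\alpha)=\len\Bigl(\sum_{\alpha'\geqslant\alpha}u^{\alpha'}B\Big/\sum_{\alpha'>\alpha}u^{\alpha'}B\Bigr).$$
Multiplication by $u_i$ maps the quotient at $\alpha$ onto the quotient at the next lattice point in the $i$-th direction. So $\omega$ is non-increasing in each coordinate. The right side of \eqref{eq:harris} equals $\sum_{|\alpha|<qt}\omega(\alpha)$.

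If an ideal $\mathfrak c$ of finite colength is generated by monomials in the $u_i$, the induced filtration gives $\len B/\mathfrak cB\leqslant\sum\omega(\alpha)$, summed over the monomials not divisible by a generator. We apply this to $\mathfrak c=(K^i)^{[q]}$. Since Frobenius is flat on $\Oc$ \cite{Kun69}, we get
$$q^n\len\Oc/(\bb+K^i)=\len B/\mathfrak cB\leqslant\sum_{|\beta|<i}\ \sum_{\theta'\in\Theta_q}\omega(q\beta+q\theta').$$
Hence the left side of \eqref{eq:harris} is at most
$$\sum_{\beta\in\mathbb N^n}q^{-n}\cdot\#\{\theta\in\Theta_q\mid|\beta|+|\theta|<t\}\cdot\sum_{\theta'\in\Theta_q}\omega(q\beta+q\theta').$$
Harris' inequality \cite{Har60} states that, for two non-increasing functions on a product of finite chains, the product of the means is at most the mean of the product. So the term indexed by $\beta$ is at most the sum of $\omega(q\beta+q\theta)$ over those $\theta$ with $|\beta|+|\theta|<t$. Summing over $\beta$ gives \eqref{eq:harris}.
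\end{proof}

Fix $t$ with $1\leqslant t\leqslant n-1$. Consider the balanced weights of rank $r_0d$. Let $\nu_t(d)$ be $1/d$ times the minimum of $\dim\ker\Psi_t(g)$ over all tuples $g$, singular or not.

\begin{prop}\label{prop:frob}
We have $\inf_d\nu_t(d)\leqslant r_0\delta t^n/n!$.
\end{prop}
\begin{proof}
Suppose first that $k$ has characteristic zero. The tower, the linear system, the chosen generators, and bases for the summands of the $T_j$ and $Q_j$ involve finitely many data. Spread them out over a finitely generated subring of $k$. After localizing, each geometric fibre is a tower of the same kind, with the same fans, divisors $E_j$ and degree $\delta$. For all weights at once, its matrices $\Psi_t$ are the reductions of the given ones. Reduction cannot lower the minimal dimension of a kernel. So we may assume that $k$ has characteristic $p>0$.

Let $q$ be a power of $p$ and let $F$ be the corresponding absolute Frobenius. Consider the weights of rank $q^n$ given by
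$$a_j^{(q)}(D)=\#\{\theta\in\Theta_q\mid D_\theta=D\}=q^nw_j(D)+O(q^{n-1}).$$
Frobenius direct image commutes with \'etale base change. For $1\leqslant j\leqslant\ell'$, it follows that $F_*\Oc_{X_{j-1}}$ has the basis $(u^{q\theta})_{\theta\in\Theta_q}$ at $p_j$. By \eqref{eq:thomsen}, $F_*\Oc_{X_j}$ equals $\bigoplus_\theta\Oc(D_\theta)u^{q\theta}$ near the exceptional locus. Formula \eqref{eq:thomsen} also applies to $X_0$. Hence $F_*\Oc_{X'}$ is the bundle $\Gc_{\ell'}$ for the weights $a^{(q)}$ and suitable $g_1,\dots,g_{\ell'}$. Put
$$V=H^0(X',F_*\Oc_{X'}\otimes L_{\ell'}^t)=H^0(X',L_{\ell'}^{qt}).$$

For $j>\ell'$, let $K_j$ be the base ideal at $p_j$. The remaining conditions \eqref{eq:cond} describe the kernel of
\begin{equation}\label{eq:lci}
V\longrightarrow\bigoplus_{j>\ell'}\ \bigoplus_{\theta\in\Theta_q}\Oc_j/K_j^{t-\lfloor|\theta|\rfloor},\qquad s\longmapsto(g_js)_j.
\end{equation}
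This map is linear in the coefficients of the $g_j$. We bound the number $\nu$ of Lemma \ref{lem:block} for it.

Let $V'\subset V$, and let $\bb_j\subset\Oc_j$ be the ideal generated by the coordinates at $p_j$ of the elements of $V'$. As $g$ varies, the images of $V'$ under \eqref{eq:lci} span
$$P=\bigoplus_{j,\theta}(\bb_j+K_j^{t-\lfloor|\theta|\rfloor})/K_j^{t-\lfloor|\theta|\rfloor}.$$
Viewed as sections of $L_{\ell'}^{qt}$, the elements of $V'$ have germs in $\bb_j^{[q]}$. Those whose germs lie in every $K_j^{qt}$ are sections of $L^{qt}$ on $X$. By Lemma \ref{lem:harris},
$$\dim V'\leqslant h^0(X,L^{qt})+\sum_{j>\ell'}\len\frac{\bb_j^{[q]}+K_j^{qt}}{K_j^{qt}}\leqslant h^0(X,L^{qt})+\dim P.$$
So $\nu\leqslant h^0(X,L^{qt})$. We now apply Lemma \ref{lem:block} to \eqref{eq:lci} with a large size $b$, and take $b$ copies of each of $g_1,\dots,g_{\ell'}$. This gives a tuple $g$ for the weights $b\,a^{(q)}$ with
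$$\dim\ker\Psi_t(g)\leqslant b\,h^0(X,L^{qt})=b\Bigl(\frac{\delta q^nt^n}{n!}+O(q^{n-1})\Bigr).$$
The last equality holds because $L$ is globally generated and $L^n=\delta>0$.

Let $d_q$ be the largest integer with $d_qr_0w_j(D)\leqslant a_j^{(q)}(D)$ for all $j$ and $D$. Then $d_q=q^n/r_0+O(q^{n-1})$. Keep only $b\,d_qr_0w_j(D)$ of the summands of each kind, and replace each $g_j$ by the corresponding submatrix. The result is a map \eqref{eq:Psi} for the balanced weights of rank $r_0bd_q$. It is obtained from $\Psi_t(g)$ by deleting $O(bq^{n-1})$ rows and columns. Deleting a column does not enlarge the kernel, and deleting a row raises its dimension by at most one. All implied constants are independent of $b$ and $q$. Therefore
$$\nu_t(bd_q)\leqslant\frac{\delta q^nt^n/n!+O(q^{n-1})}{d_q},$$
and the right side tends to $r_0\delta t^n/n!$ as $q\to\infty$.
\end{proof}

\subsection{Exact vanishing}
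Put
\begin{equation}\label{eq:mu}
\mu=r_0\binom{(n-1)h+n-1}{n}.
\end{equation}

\begin{thm}\label{thm:vanish}
Let $d>\mu$, and take the balanced weights of rank $r=r_0d$. For general $g$, the bundle $\Gc=\Gc(g)$ satisfies
$$H^i(X,\Gc\otimes L^t)=0\quad(0<i<n,\ t\in\ZZ),\qquad h^0(X,\Gc\otimes L^t)=r\delta t^n/n!\quad(t\geqslant0).$$
\end{thm}
\begin{proof}
Fix $1\leqslant t\leqslant n-1$. In \eqref{eq:Psi} for rank $r_0$, multiply the term $s_j$ in the $j$-th component by a new variable. The map is now linear in these new variables and the coefficients of the $g_j$. Each variable occurs in a single block $Q_j$, and $\dim Q_j\leqslant\mu$ because $N_j\leqslant(n-1)h$.

Substitute $d\times d$ matrices for the variables. For a general substitution the new variables are invertible, and they can be absorbed into the $g_j$. We then recover \eqref{eq:Psi} in rank $r_0d$. So the function $\nu(d)$ of Lemma \ref{lem:block} is $\nu_t(d)$. That lemma and Proposition \ref{prop:frob} give
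$$\nu_t(d)\leqslant r_0\delta t^n/n!\qquad\text{for }d>\mu.$$
By Lemma \ref{lem:coh}, a general $g$ thus has $h^0(\Gc\otimes L^t)\leqslant\chi(\Gc\otimes L^t)$. Hence $H^1(\Gc\otimes L^t)=0$.

These finitely many vanishings hold on a non-empty open subset of the irreducible variety $\prod_jGL_r(\Oc_j/\mf_j^{N_j})$. The map $g\mapsto g^*$ of Lemma \ref{lem:coh} iv) is an automorphism of this variety. So for general $g$ they hold for both $\Gc$ and $\Gc^\vee\otimes\omega_X$.

Let $\mathcal E$ be either bundle. We know that $H^i(\mathcal E\otimes L^t)=0$ for $i\geqslant2$ and $t\geqslant0$, and also for $i=1$ and $0\leqslant t\leqslant n-1$. Take $n+1$ sections of $L$ without a common zero. Their Koszul complex shows that $H^1(\mathcal E\otimes L^t)=0$ whenever $H^i(\mathcal E\otimes L^{t-i})=0$ for $1\leqslant i\leqslant n$. By induction, $H^1(\mathcal E\otimes L^t)=0$ for all $t\geqslant0$. Serre duality on the Gorenstein variety $X$ gives the vanishing for $t\leqslant0$. The value of $h^0$ follows from Lemma \ref{lem:coh} iii).
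\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:acm}]
Take $d=\mu+1$ and use \eqref{eq:he}. For the last assertion, let $L$ be very ample on an iterated point blow-up of $X_0$. Its sections form a linear system on $X_0$ with finite base locus, and the blow-up resolves this system.
\end{proof}

\section{Square matrices and linear matrices}\label{sec:square}

We return to the case of $n+2$ forms.

\subsection{Square matrix representations}
On $\PP^{n+1}$ put
$$\Pc=\bigoplus_{i=0}^{n-1}\Oc(-i)^{\oplus A(n,i)}.$$

\begin{thm}\label{thm:square}
Let $r=r_0d$ with $d>\mu$, and put $c=r\delta/n!$. There is a map $\MM:\Pc^{\oplus c}\to\Pc^{\oplus c}(1)$ with $\det\MM=H^{r\deg\phi}$. It is a square matrix of size $r\delta$ whose entries have degree at most $n$.
\end{thm}
\begin{proof}
Choose coordinates so that $x_0,\dots,x_n$ have no common zero on $\Sr$. They define a morphism $\pi:X\to\PP^n$. Put $S'=k[x_0,\dots,x_n]$. With $\Gc$ as in Theorem \ref{thm:vanish}, consider the graded $S$-module
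$$M=\bigoplus_{t\in\ZZ}H^0(X,\Gc\otimes L^t).$$
The higher cohomology of $\Gc\otimes L^t$ vanishes for $t\geqslant0$, so $R^i\pi_*\Gc=0$ for $i>0$. Hence $\pi_*\Gc$ has no intermediate cohomology in any twist. Its module of twisted sections is $M$, which vanishes in degrees $t\leqslant0$. So $M$ is finitely generated of depth $n+1$ over $S'$, and therefore free. Since $\dim M_t=ct^n$ for $t\geqslant0$, formula \eqref{eq:euler} gives
$$M\cong\bigoplus_{i=0}^{n-1}S'(-1-i)^{\oplus cA(n,i)}.$$

Let $\Xi$ be the matrix of multiplication by $x_{n+1}$ in an $S'$-basis of $M$. Then $\MM=x_{n+1}-\Xi$ has the stated shape and presents $M$ over $S$. As $H$ annihilates $M$ and is irreducible, $\det\MM$ is a power of $H$ up to a scalar. Its degree is $c\,n!=r\delta$. Rescaling one row removes the scalar.
\end{proof}

The columns of $\MM$ are the syzygies of $f_0,\dots,f_{n+1}$ with coefficients in the sections of the bundles $\Gc\otimes L^t$. For $n=2$ they have entries of degree at most two, as in \cite{SC95}.

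\subsection{Linear matrix representations}
We first make all entries have the same degree, and then halve this degree repeatedly.

\begin{lem}\label{lem:filt}
On $\PP^{n+1}$ there is a trivial bundle $\Wc$ with a filtration by subbundles whose quotients are of the form $\Pc\otimes\Vc_w$. The bundles $\Vc_w$ have total rank $(n!)^{n+1}$. All these data are defined over $\ZZ$.
\end{lem}
\begin{proof}
With $A_n(z)=\prod_s(1+\rho_sz)$, consider the polynomial
$$G(y_0,\dots,y_{n+2})=\prod_{s=1}^{n-1}\ \sum_{i=0}^{n+2}\rho_s^iy_i.$$
Its coefficients are monomial symmetric functions of the $\rho_s$. They are integers because $A_n$ has integer coefficients, and they are non-negative because $\rho_s>0$. So $G$ can be evaluated on vector bundles, using direct sums and tensor products.

Let $0\to\Oc(-1)\to\Oc^{n+2}\to\Qc\to0$ be the Euler sequence, and put $\Wc=G(\Lambda^0\Oc^{n+2},\dots,\Lambda^{n+2}\Oc^{n+2})$. Filter each exterior power by
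$$0\to\Lambda^{i-1}\Qc\otimes\Oc(-1)\to\Lambda^i\Oc^{n+2}\to\Lambda^i\Qc\to0.$$
Give $\Lambda^i\Qc$ weight $i$ and $\Oc(-1)$ weight $0$, and take the induced filtration of $\Wc$. Its associated graded bundle is obtained by substituting $y_i=y_i'+zy_{i-1}'$ in $G$. Here $y_i'$ stands for $\Lambda^i\Qc$, with $y'_{-1}=y'_{n+2}=0$, and $z$ stands for $\Oc(-1)$. We have
$$\sum_i\rho_s^i(y'_i+zy'_{i-1})=(1+\rho_sz)\sum_i\rho_s^iy'_i.$$
So $G(y)=A_n(z)G(y')$, an identity of polynomials with non-negative integer coefficients. Thus the graded bundle is $\Pc\otimes G(\Lambda^\bullet\Qc)$, compatibly with the weights. The second factor has rank $\prod_s(1+\rho_s)^{n+1}=(n!)^{n+1}$.
\end{proof}

\begin{lem}\label{lem:half}
Let $\MM$ be a square matrix of forms of degree $2a$ in $S$, and put $s=\dim S_a$. There is a square matrix of forms of degree $a$ with determinant $\pm(\det\MM)^{2^{s-1}}$.
\end{lem}
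\begin{proof}
Write $\MM=\sum_{l=1}^sy_l\MM_l$, where the $y_l$ are the monomials of degree $a$ and the $\MM_l$ are matrices of forms of degree $a$. Let $\varepsilon_l$ and $\iota_l$ be exterior multiplication and contraction on $\Lambda(k^s)$. Put
$$\Delta=\sum_l\bigl(y_l\,\mathrm{Id}\otimes\iota_l+\MM_l\otimes\varepsilon_l\bigr).$$
Since the $y_l$ are scalars,
$$\Delta^2=\MM\otimes\mathrm{Id}+\sum_{l<l'}[\MM_l,\MM_{l'}]\otimes\varepsilon_l\varepsilon_{l'}.$$
The second term raises the exterior degree by two. So $\Delta^2$ is block triangular with $2^s$ diagonal blocks $\MM$, and $(\det\Delta)^2=(\det\MM)^{2^s}$.
\end{proof}

\begin{thm}\label{thm:linear}
There is an integer $\kappa(n)\geqslant1$ with the following property. For every $c\geqslant1$ and every map $\MM:\Pc^{\oplus c}\to\Pc^{\oplus c}(1)$, the form $(\det\MM)^{\kappa(n)}$ is the determinant of a square matrix of linear forms.
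\end{thm}
\begin{proof}
Let $\mathcal F$ be the sheaf of endomorphisms of $\Wc$ that preserve the filtration of Lemma \ref{lem:filt}. There is an exact sequence
$$0\to\mathcal K\to\mathcal F\to\bigoplus_w\mathcal End(\Pc\otimes\Vc_w)\to0.$$
By Serre vanishing over $\ZZ$, there is a power $N$ of $2$, depending only on $n$, with $H^1(\mathcal K(N))=0$. The corresponding sequence for $\Wc^{\oplus c}$ is a direct sum of $c^2$ copies of this one. So the same $N$ works for every $c$.

The maps $\MM^N\otimes\mathrm{Id}_{\Vc_w}$ on the quotients therefore lift to a map $\Wc^{\oplus c}\to\Wc^{\oplus c}(N)$ that preserves the filtration. As $\Wc$ is trivial, this lift is a square matrix of forms of degree $N$. Its determinant is the product of the determinants on the quotients, namely $(\det\MM)^{N(n!)^{n+1}}$.

Now apply Lemma \ref{lem:half} with $a=N/2,N/4,\dots,1$. Each step multiplies the exponent by a number that depends only on $n$. A sign is corrected by rescaling one row.
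\end{proof}

\section{Sizes of implicitization matrices}\label{sec:size}

By Theorems \ref{thm:square} and \ref{thm:linear}, there is a square matrix of moving hyperplanes of size $r\delta$ with determinant $H^{r\deg\phi}$, where
\begin{equation}\label{eq:r}
r=\kappa(n)\,r_0\left(r_0\binom{(n-1)h+n-1}{n}+1\right).
\end{equation}
The next result shows that a base locus of positive dimension allows no such formula.

\begin{prop}\label{prop:lower}
Let $\gamma\geqslant2$. Let $g$ and $g'$ be general forms of degrees $\gamma$ and $\gamma-1$ in $s_0,\dots,s_n$, and put $\phi=(g:-s_0g':\cdots:-s_ng')$. If $H^r$ is the determinant of a matrix of linear forms, then
$$(n+1)\,r^2\gamma^2\geqslant\binom{\gamma+n}{n}.$$
\end{prop}
\begin{proof}
The map $\phi$ is birational onto the hypersurface
$$H=x_0\,g'(x_1,\dots,x_{n+1})+g(x_1,\dots,x_{n+1})=0.$$
Setting $x_0=0$ expresses $g^r$ as the determinant of an $r\gamma\times r\gamma$ matrix of linear forms in $n+1$ variables. These matrices form a space of dimension $(n+1)r^2\gamma^2$. The map $g\mapsto g^r$ has finite fibres, and $g$ is general in a space of dimension $\binom{\gamma+n}{n}$. The inequality follows. Only finitely many $r$ violate it, so a general $g$ excludes all of them at once.
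\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part i) follows from \eqref{eq:r} and \eqref{eq:he}, and from $h\leqslant m$ for ordinary points. In Proposition \ref{prop:lower} the base locus $V(g,g')$ is smooth of codimension two, and $\binom{\gamma+n}{n}\geqslant\gamma^n/n!$. This proves ii).
\end{proof}

\section{Examples}\label{sec:ex}

We describe the sections of the coefficient bundle in two cases. They play the role of the blending functions in \cite{SC95}.

\begin{ex}
Let $\Xr=\PP^1\times\PP^1$ and $\gamma=(\gamma_1,\gamma_2)$. Suppose that the base points $p_j$ are ordinary of orders $m_j\leqslant m$, in any position. We can take $r_0=2$ and $\mu=m(m+1)$. The bundles to be glued are
$$\Nc_0=\Oc(-1,-1)^{\oplus r},\qquad\Nc_j=\Oc^{\oplus r/2}\oplus\Oc(D_j)^{\oplus r/2},$$
where $D_j$ is the exceptional curve over $p_j$. An element of $M_1$ is an $r$-tuple of forms of bidegree $(\gamma_1-1,\gamma_2-1)$. All its entries vanish to order $m_j-1$ at $p_j$, and $r/2$ general linear combinations of them vanish to order $m_j$.

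The first condition is the one imposed by the adjoint ideal in \cite{CW26}. The second has no analogue in rank one. For even $r>2m(m+1)$, Theorem \ref{thm:vanish} says that all these conditions are independent:
$$\dim M_1=r\gamma_1\gamma_2-\frac r2\sum_j\left(\binom{m_j+1}2+\binom{m_j}2\right)=\frac{r\delta}2.$$
\end{ex}

\begin{ex}
Let $\Xr=(\PP^1)^3$, with ordinary base points of orders $m_j$. We can take $r_0=6$, and the local weights are $(\frac16,\frac46,\frac16)$. An element of $M_1$ is an $r$-tuple of forms of degree $\gamma-(1,1,1)$. After a general change of basis at $p_j$, its entries vanish there to orders $m_j$, $m_j-1$ and $m_j-2$, in these proportions. The number of conditions at $p_j$ is
$$\frac r6\left(\binom{m_j+2}3+4\binom{m_j+1}3+\binom{m_j}3\right)=\frac{r\,m_j^3}6.$$
The module $M$ has $c$, $4c$ and $c$ generators over $S'$, in degrees $1$, $2$ and $3$.

The three-dimensional example of \cite{CW26} has $\gamma=(4,4,4)$ and one base point, with ideal $(s^4,t^4,u^4,s^3t^3u^3)$. This is an ordinary point of order $4$, and $c=64r-64r/6=320r/6$. The exponent \eqref{eq:r} for this example serves for every parametrization by $(\PP^1)^3$ whose base points are ordinary of order at most $4$, whatever its degree and however many base points it has.
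\end{ex}

\begin{thebibliography}{AHW05}\footnotesize

\bibitem[AHW05]{AHW05} W. Adkins, J. W. Hoffman and H. H. Wang, \emph{Equations of parametric surfaces with base points via syzygies}, J. Symbolic Comput. 39 (2005).

\bibitem[Ang26]{Ang26} C. Anghel, \emph{Polarized varieties without arithmetically Cohen--Macaulay bundles and section rings without graded maximal Cohen--Macaulay modules in characteristic zero}, arXiv:2609.15589.

\bibitem[BH89]{BH89} J. Backelin and J. Herzog, \emph{On Ulrich-modules over hypersurface rings}, in: Commutative Algebra, MSRI Publ. 15, Springer, 1989.

\bibitem[Bea18]{Bea18} A. Beauville, \emph{An introduction to Ulrich bundles}, Eur. J. Math. 4 (2018).

\bibitem[Bot11]{Bot11} N. Botbol, \emph{The implicit equation of a multigraded hypersurface}, J. Algebra 348 (2011).

\bibitem[BEH87]{BEH87} R.-O. Buchweitz, D. Eisenbud and J. Herzog, \emph{Cohen--Macaulay modules on quadrics}, in: Lecture Notes in Math. 1273, Springer, 1987.

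\bibitem[BC21]{BC21} L. Bus\'e and F. Chen, \emph{Determinantal tensor product surfaces and the method of moving quadrics}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem[BCD03]{BCD03} L. Bus\'e, D. Cox and C. D'Andrea, \emph{Implicitization of surfaces in $\PP^3$ in the presence of base points}, J. Algebra Appl. 2 (2003).

\bibitem[BJ03]{BJ03} L. Bus\'e and J.-P. Jouanolou, \emph{On the closed image of a rational map and the implicitization problem}, J. Algebra 265 (2003).

\bibitem[Cas17]{Cas17} G. Casnati, \emph{Special Ulrich bundles on non-special surfaces with $p_g=q=0$}, Internat. J. Math. 28 (2017).

\bibitem[CW26]{CW26} F. Chen and Y. Wang, \emph{Implicitization of rational hypersurfaces by syzygies with respect to coefficient ideals}, arXiv:2606.01415.

\bibitem[CGZ00]{CGZ00} D. Cox, R. Goldman and M. Zhang, \emph{On the validity of implicitization by moving quadrics for rational surfaces with no base points}, J. Symbolic Comput. 29 (2000).

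\bibitem[CLS11]{CLS11} D. Cox, J. Little and H. Schenck, \emph{Toric Varieties}, Amer. Math. Soc., 2011.

\bibitem[DM17]{DM17} H. Derksen and V. Makam, \emph{Polynomial degree bounds for matrix semi-invariants}, Adv. Math. 310 (2017).

\bibitem[ES03]{ES03} D. Eisenbud and F.-O. Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, with an appendix by J. Weyman, J. Amer. Math. Soc. 16 (2003).

\bibitem[FR04]{FR04} M. Fortin and C. Reutenauer, \emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. 52 (2004).

\bibitem[Har60]{Har60} T. E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. 56 (1960).

\bibitem[IQS17]{IQS17} G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, \emph{Non-commutative Edmonds' problem and matrix semi-invariants}, Comput. Complexity 26 (2017).

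\bibitem[Iwa26]{Iwa26} Y. Iwamasa, \emph{Blow-up size for the noncommutative rank of linear symbolic matrices with low-rank coefficients}, arXiv:2611.31963.

\bibitem[Jos17]{Jos17} K. Joshi, \emph{A remark on Ulrich and ACM bundles}, arXiv:1711.06295.

\bibitem[Kim16]{Kim16} Y. Kim, \emph{Ulrich bundles on blowups}, arXiv:1607.02995.

\bibitem[Kun69]{Kun69} E. Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. 91 (1969).

\bibitem[Lip88]{Lip88} J. Lipman, \emph{On complete ideals in regular local rings}, in: Algebraic Geometry and Commutative Algebra, Vol. I, Kinokuniya, 1988.

\bibitem[Ma23]{Ma23} L. Ma, \emph{Lim Ulrich sequences and Lech's conjecture}, Invent. Math. 231 (2023).

\bibitem[Pet15]{Pet15} T. K. Petersen, \emph{Eulerian Numbers}, Birkh\"auser, 2015.

\bibitem[Pin26]{Pin26} J. Pine, \emph{ACM, almost Ulrich, and Ulrich vector bundles arising from Frobenius}, arXiv:2610.28464.

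\bibitem[Sec19]{Sec19} S. A. Secci, \emph{On the existence of Ulrich bundles on blown-up varieties at a point}, arXiv:1907.10745.

\bibitem[SC95]{SC95} T. W. Sederberg and F. Chen, \emph{Implicitization using moving curves and surfaces}, Proceedings of SIGGRAPH 1995.

\bibitem[Tho00]{Tho00} J. F. Thomsen, \emph{Frobenius direct images of line bundles on toric varieties}, J. Algebra 226 (2000).

\end{thebibliography}

\end{document}
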